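\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Hybrid Digital-Analog Codes for Noncausal\\
State Communication: Suboptimal in General,\\
Optimal for Linear Gaussian Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A transmitter that knows the state sequence of its channel in advance must
deliver a message and also let the receiver estimate the state. The best
known strategy is the hybrid code of Sutivong, Cover, Chiang, and Kim
(2002), and whether it is always optimal has been open. It is shown that
it is not. A finite channel is presented on which zero distortion is
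achieved by sending each state sample uncoded over a different use of the
channel, while the distortion of every hybrid code is bounded away from
zero. No extension of the hybrid code to blocks of a fixed length is
optimal for this channel either. For linear Gaussian channels of any
dimension with quadratic costs, the hybrid code is shown to be optimal,
and the trade-off is given by a convex program. This closes the gaps
between the known bounds for state amplification with noisy observations
and for source transmission with correlated interference.
\end{abstract}

\section{Introduction}

We consider a channel whose law depends on a memoryless state, and a
transmitter that is told the entire state sequence before it starts. The
receiver wants two things from the channel output: a message of rate $R$,
decoded reliably, and an estimate of the state at average distortion $D$.
The goal is to find the achievable pairs $(R,D)$. The model describes the
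digital upgrade of an analog transmission. When the quantity to be
estimated also involves the channel input, it includes the long-block
version of Witsenhausen's control problem~\cite{witsenhausen,gws}.

For a scalar Gaussian state added to the input of a Gaussian channel,
Sutivong, Chiang, Cover, and Kim~\cite{scck} found the answer. Part of the
power amplifies the state, and the rest carries the message by dirty-paper
coding~\cite{costa}. The trade-off is also known when the estimate is
replaced by a list~\cite{ksc}, when the encoder must be able to reproduce
the estimate~\cite{steinberg}, when the source to be estimated is
independent of the channel~\cite{merhavshamai}, and when the state is known
only causally~\cite{ckm}. For the problem as stated, the best known
strategy is from~\cite{scck02}. The receiver decodes a Gel'fand-Pinsker
codeword $U^n$~\cite{gp} and estimates each $S_i$ from $U_i$ and the analog
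observation $Y_i$. This achieves
\begin{equation}
R\leq I(U;Y)-I(U;S),\qquad D\geq \E\, d(S,\hat s(U,Y)). \label{eq:hybrid}
\end{equation}
Following~\cite{mlk}, we call it the {\em hybrid code}. Choudhuri, Kim, and
Mitra~\cite{ckm} suggest that \eqref{eq:hybrid} is tight in general and
leave the converse open. The same inner bound appears, again without a
converse, in the theory of coordination over noisy
channels~\cite{cuffschieler,letreust}. Gaps remain even for scalar Gaussian
channels once the encoder sees the state through noise~\cite{tbs}, or the
receiver wants a source correlated with the state~\cite{huang}.

The usual converse argument misses \eqref{eq:hybrid} by one term. The
following observation is essentially due to Choudhuri and
Mitra~\cite{cm}; its proof is recalled in appendix~\ref{app:gap}.
\begin{prop}\label{prop:gap}
If $(R,D)$ is achievable on a finite channel, then there are $p(u,x|s)$ and
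$\hat s(u,y)$ with $\E\,d(S,\hat s(U,Y))\leq D$ and
\[ R\leq I(U;Y)-I(U;S)+I(X;Y|U,S).\]
\end{prop}
The last term is the information carried by the part of the input that the
codeword and the current state do not determine. In a block code, this
part could be an uncoded function of the states at other times.

Prabhakaran, Puri, and Ramchandran~\cite{ppr}, in their work on
broadcasting a parallel Gaussian source, showed how to put such spare room
in a channel to use. Each source component is sent uncoded over its own
sub-channel. A dirty-paper code then recovers, without loss, the capacity
left over on one sub-channel, and a Wyner-Ziv code~\cite{wz} spends it,
without loss, on another component. The hybrid code treats different
channel uses in the same way: every analog signal stays where it is, and
only bits move.

In these terms, the open question reads: is it always enough to move
bits? We show that it is not. We give two sub-channels on which dirty-paper
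coding fails and on which it pays to {\em exchange} the uncoded parts. It
follows that \eqref{eq:hybrid} is not tight, that none of its finite-letter
extensions is tight, and that the best rate at a given distortion is not
additive over parallel channels. We then show that for linear Gaussian
channels a dirty-paper layer, similar to the one in~\cite{ppr}, turns the last
term of Proposition~\ref{prop:gap} into rate. This determines the whole
region in any dimension. To our knowledge both results are new. We do not
give a single-letter formula for general channels.

Section~\ref{sec:setup} sets up the problem. In
section~\ref{sec:counter} we look at the two sub-channels, first separately
and then together, and obtain the counterexample.
Section~\ref{sec:gauss} solves the linear Gaussian case, and
section~\ref{sec:scalar} specializes the solution to a scalar estimate,
where it has a closed form. We end with some open questions. The proofs
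are in the appendices.

\section{Problem setup}\label{sec:setup}

The state $S^n$ is independent and identically distributed (i.i.d.), and
the channel $p(y|x,s)$ is memoryless. The message $M$ is uniform on
$\lceil 2^{nR}\rceil$ values and independent of $S^n$. The encoder, which
may be randomized, maps $(M,S^n)$ to $X^n$. The decoder maps $Y^n$ to
$(\widehat M,\widehat S^n)$. A pair $(R,D)$ with $R\geq0$ is {\em
achievable} if there is a sequence of codes with
\[ \Pr(\widehat M\neq M)\to0,\qquad
\limsup_{n\to\infty}\frac1n\sum_{i=1}^n\E\,d(S_i,\widehat S_i)\leq D.\]
Logarithms are to base 2.

For finite alphabets, a {\em $k$-letter hybrid code} is specified by a
finite-valued $U$, a law $p(u,x^k|s^k)$, and an estimate $\widehat S^k$
that is a function of $(U,Y^k)$. Its {\em net rate} and its distortions are
\[ J(U)=I(U;Y^k)-I(U;S^k),\qquad D_i=\E\,d(S_i,\widehat S_i).\]
The net rate may be negative. Let $\mathcal H_k$ be the set of $(R,D)$ with
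$0\leq kR\leq J(U)$ and $kD\geq\sum_iD_i$ for some such code. The support
lemma~\cite[Appendix~C]{egk} bounds the alphabet of $U$, so $\mathcal H_k$
is closed. The region \eqref{eq:hybrid} is $\mathcal H_1$.

We need the hybrid coding theorem~\cite{scck02,mlk} in the following form.
Appendix~\ref{app:coding} gives a proof that covers Gaussian alphabets.
\begin{lem}\label{lem:coding}
Let $(U,X,S,Y)$ have the law $p(s)p(u,x|s)p(y|x,s)$ and be finite-valued or
jointly Gaussian, with $I(U;Y)<\infty$ and $0\leq R<I(U;Y)-I(U;S)$. Let
$\widehat S=\hat s(U,Y)$, and fix finitely many functions $\phi$ with
$\E|\phi(X,S,\widehat S)|<\infty$. Then there are codes of rate $R$ with
vanishing error probability for which each
$\frac1n\sum_i\phi(X_i,S_i,\widehat S_i)$ converges in probability to
$\E\,\phi(X,S,\widehat S)$.
\end{lem}
Applied to blocks of $k$ letters, the lemma shows that a $k$-letter hybrid
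code achieves its distortion at every rate $0\leq R<J(U)/k$.

In the {\em linear Gaussian} problem, $X_i\in\mathbb R^p$,
$S_i\sim\mathcal N(0,I_m)$, and
\begin{equation}
Y_i=G_XX_i+G_SS_i+Z_i=GV_i+Z_i,\qquad
V_i=\begin{pmatrix}X_i\\S_i\end{pmatrix},\label{eq:gauss}
\end{equation}
where $Z_i$ is i.i.d. standard Gaussian noise and $G_X\neq0$. The decoder
forms an estimate $\widehat V^n$ of both the input and the state. For a
code, let
\[ K_n=\frac1n\sum_{i=1}^n\E\,V_iV_i^T,\qquad
\Sigma_n=\frac1n\sum_{i=1}^n\E\,(V_i-\widehat V_i)(V_i-\widehat V_i)^T.\]
We call $(R,K,\Sigma)$ achievable if there are codes of rate $R$ with
vanishing error probability, $K_n\to K$, and
$\Sigma_n\preceq\Sigma+o(1)I$. Here $\preceq$ is the positive semidefinite
order. The block of a matrix that belongs to $S$ carries the subscript
$SS$.

Power constraints are linear in $K$, and weighted mean-squared errors are
linear in $\Sigma$. Side information at the receiver is a further row of
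$G$. A part of the state that the encoder does not see belongs to the
noise. Since $Z=Y-GV$, estimating a linear function of $(V,Z)$ is the same
as estimating a linear function of $V$.

\section{A counterexample: exchanging the uncoded parts}\label{sec:counter}

Let $q$ be an odd prime, $\F$ the field with $q$ elements, and
$\F^*=\F\setminus\{0\}$. We use two sub-channels. Each has a gain
$\Lambda$, drawn independently at every use and unknown to the encoder. On
both, an estimate is a pair $(g,v)\in\F^*\times\F$. Its distortion is $0$
if it is {\em correct}, as defined below, and $1$ otherwise.
\begin{enumerate}
\item[(i)] {\em Sub-channel 1.} The state $(B,A)$ is uniform on $\F^2$, the
input is $(X_0,X_1,X_2)\in\F^3$, and $\Lambda$ is uniform on $\F^*$. The
output is
\[ Y=(\Lambda,\;X_0,\;B+\Lambda X_1+\Lambda^2X_2).\]
An estimate is correct if $g\in\{1,-1\}$ and $v=B+gA$.
\item[(ii)] {\em Sub-channel 2.} The state $(B,A_1,A_2)$ is uniform on
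$\F^3$, the input is $X\in\F$, and $\Lambda$ is uniform on $\{1,-1\}$. The
output is
\[ Y=(\Lambda,\;B+\Lambda X).\]
An estimate is correct if $v=B+gA_1+g^2A_2$.
\end{enumerate}
In both cases the receiver must learn one linear combination of the state,
which it may choose from a given family.

\subsection{The sub-channels used separately}

Because the gain is unknown, the encoder cannot cancel $B$ in advance.
Uncoded transmission is mismatched too. On sub-channel~1 it delivers
$B+\Lambda A$, and $\Lambda$ is rarely $\pm1$. The natural remedy is to
spend the noiseless symbol $X_0$ on $B+A$, which leaves no rate to spare.
On sub-channel~2, the choice $X=A_1+A_2$ gives a correct estimate half of
the time, and a Wyner-Ziv refinement of $\frac12\log q$ bits per use
repairs the other half. So sub-channel~2 needs bits that sub-channel~1
does not have.

The next lemma says that no hybrid code does much better, whatever its
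length and whether or not it is linear. It is proved in
appendix~\ref{app:separate}.
\begin{lem}\label{lem:separate}
For every $k$, a $k$-letter hybrid code for sub-channel~1 satisfies
\begin{equation}
J(U)\leq\sum_{i=1}^k\left(\log6+4D_i\log q\right),\label{eq:sub1}
\end{equation}
and a $k$-letter hybrid code for sub-channel~2 satisfies
\begin{equation}
J(U)\leq\sum_{i=1}^k\left(\log3-\tfrac12\log q+2D_i\log q\right).
\label{eq:sub2}
\end{equation}
\end{lem}

\subsection{The sub-channels used together}

The gains of each sub-channel match the combinations wanted on the other.
Take one use of each, with states $(B,A)$ and $(B',A_1',A_2')$ and gains
$\Lambda$ and $\Lambda'$. Send
\begin{equation}
(B'-B,\;A_1',\;A_2')\text{ over sub-channel 1},\qquad
A\text{ over sub-channel 2}.\label{eq:exchange}
\end{equation}
The receiver sees the gains, the difference $B'-B$, and the two symbols
$B+\Lambda A_1'+\Lambda^2A_2'$ and $B'+\Lambda'A$. Each symbol has the
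right form but contains the wrong $B$. Adding the difference to the first
and subtracting it from the second gives
\[ B'+\Lambda A_1'+\Lambda^2A_2'\qquad\text{and}\qquad B+\Lambda'A.\]
These are correct estimates of both states, with $g=\Lambda$ and
$g=\Lambda'$. One digital symbol has repaired two uncoded transmissions.
Sending the difference of two interferers is a device we borrow
from~\cite{kornermarton,carbon}.

To obtain a single memoryless channel, let a fair coin $T\in\{1,2\}$ choose
the sub-channel at each use. The state consists of $T$ and the state of
sub-channel $T$. The output consists of $T$ and the output of that
sub-channel. The input alphabet is $\F^3$, and sub-channel~2 reads only the
first coordinate. We call this the {\em mixed channel}. Both terminals know
$T^n$, so they can pair the uses of the two kinds and apply
\eqref{eq:exchange}. We thus arrive at the following theorem, proved in
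appendix~\ref{app:counter}.
\begin{thm}\label{thm:counter}
Let $q>324$ be a prime, for example $q=331$. On the mixed channel:
\begin{enumerate}
\item[(a)] The pair $(R,D)=(0,0)$ is achievable.
\item[(b)] Every $(R,D)\in\mathcal H_1$ has
\[ D\geq\frac1{16}-\frac{\log18}{8\log q}>0.\]
\item[(c)] For every $k$, there is an achievable pair outside
$\mathcal H_k$.
\end{enumerate}
\end{thm}

The example also rules out every formula that is additive over parallel
channels.
\begin{cor}\label{cor:parallel}
Give sub-channel~2 an additional noiseless $q$-ary link. At zero
distortion, sub-channel~1 alone supports a rate of at most $\log6$, and the
enlarged sub-channel~2 alone at most $\frac12\log q+\log3$. Used in
parallel, they support the rate $\log q$ with zero distortion on both
states.
\end{cor}

\noindent{\em Coordination:}
In~\cite{cuffschieler} the channel $p(y|\tilde x)$ has no state, and one
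asks which limits the joint empirical distribution of source, input,
output, and reconstruction can have. The inner bound there requires a $U$
with $I(U;S)\leq I(U;Y)$, with $(U,S)-\widetilde X-Y$ Markov, and with
$\widehat S$ generated from $(U,Y)$. It is not tight either. Let
$\widetilde X=(X,\widetilde S)$, and let the channel act as the mixed
channel with state $\widetilde S$. The code \eqref{eq:exchange} with
$\widetilde S=S$ has a limiting empirical distribution by the law of large
numbers. Under this limit, $\widetilde S=S$ and the estimate is always
correct. A $U$ as above would therefore place $(0,0)$ in $\mathcal H_1$,
contradicting (b).

\section{An exact trade-off for linear Gaussian channels}\label{sec:gauss}

We now turn to the channel \eqref{eq:gauss}, where dirty-paper coding is
lossless. For $V\sim\mathcal N(0,K)$ with $K_{SS}=I$, write
\[ L(K)=\Cov(V|Y)=K-KG^T(I+GKG^T)^{-1}GK,\qquad C_0(K)=I(X;Y|S).\]

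Suppose first that the receiver wants only $S$. Then the construction
has the same three parts as that of~\cite{ppr}. We send $\E[X|S]$ uncoded, and the
receiver estimates $S$ with error covariance $L_{SS}$. The rest of the
input carries a dirty-paper code of rate $C_0$. Some of these bits form a
Wyner-Ziv description that lowers the error covariance to any
$\Theta_{SS}\preceq L_{SS}$. What remains for the message is
\begin{equation}
C_0-\frac12\log\frac{\det L_{SS}}{\det\Theta_{SS}}
=\frac12\log\det(I+GKG^T)+\frac12\log\det\Theta_{SS},\label{eq:balance}
\end{equation}
where the equality is the chain rule $I(V;Y)=I(S;Y)+I(X;Y|S)$.

If the receiver also wants $X$, the description has to involve the input
that carries it. We then choose the layers in the opposite order.
\begin{enumerate}
\item[(i)] A description $U_1$ of all of $V$ lowers the error covariance
from $L$ to a chosen $\Theta\preceq L$. Its net rate falls short of
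\eqref{eq:balance} by $I(X;Y|U_1,S)$, the extra term in
Proposition~\ref{prop:gap}.
\item[(ii)] A dirty-paper layer $U_2$ is placed on the part of the input
that $(U_1,S)$ leaves undetermined. It recovers this term exactly, and it
can only improve the estimate.
\end{enumerate}
The two layers are decoded together as one hybrid codeword. No code does
better.
\begin{thm}\label{thm:gauss}
Let $R\geq0$, $K\succeq0$, and $K_{SS}=I$. The triple $(R,K,\Sigma)$ is
achievable on the channel \eqref{eq:gauss} if and only if there is a
$\Theta\succeq0$ with
\begin{gather}
\Theta\preceq\Sigma,\qquad \Theta\preceq L(K),\label{eq:order}\\
R\leq\frac12\log\det(I+GKG^T)+\frac12\log\det\Theta_{SS}.\label{eq:rate}
\end{gather}
Every such triple is a limit of triples achieved by single-letter hybrid
codes with Gaussian $U$.
\end{thm}
The proof is in appendix~\ref{app:gauss}. By a Schur complement,
$\Theta\preceq L(K)$ is the linear matrix inequality
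\[\begin{pmatrix}K-\Theta&KG^T\\GK&I+GKG^T\end{pmatrix}\succeq0.\]
Minimizing a weighted mean-squared error under power constraints is
therefore a convex program.

\section{Specialization to a scalar estimate}\label{sec:scalar}

Suppose that the receiver wants one linear combination $c^TV$. For
$V\sim\mathcal N(0,K)$, let
\[ \sigma^2=\Var(c^TV|Y),\qquad\sigma_S^2=\Var(c^TV|Y,S),\qquad
\gamma=2^{R-C_0(K)},\]
and write $[x]_+=\max(x,0)$.
\begin{thm}\label{thm:scalar}
The rate $R$ is achievable with second moments $K$ if and only if
$R\leq C_0(K)$. The least mean-squared error in estimating $c^TV$ is then
\begin{equation}
\left[\gamma\sqrt{\sigma^2-\sigma_S^2}
-\sigma_S\sqrt{1-\gamma^2}\,\right]_+^2.\label{eq:scalar}
\end{equation}
\end{thm}
Appendix~\ref{app:scalar} derives this from Theorem~\ref{thm:gauss}. Under
a power constraint, one minimizes \eqref{eq:scalar} over the admissible
$K$. We compare the result with earlier work.
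\begin{itemize}
\item {\em Noisy state observation.} Let $Y=X+S_0+Z_0$, where the state
$S_0$ and the noise $Z_0$ have variances $Q$ and $N$ and the power is $P$.
The encoder sees $S_0$ through Gaussian noise. Tian, Bandemer, and
Shamai~\cite{tbs} solved the case $R=0$. For $R>0$ they gave bounds that do
not meet in general. Let the encoder's estimate $\widetilde S$ of $S_0$
have variance $Q_1$, and put $Q_2=Q-Q_1$, $N_0=N+Q_2$, and
$\kappa=Q_2/N_0$. Then
\[ S_0=(1-\kappa)\widetilde S-\kappa X+\kappa Y+W,\]
where $W$ has variance $\kappa N$ and is independent of everything the
terminals see. Write $X=\beta\widetilde S+X'$, with $X'$ of variance $P'$
independent of $\widetilde S$. Applying \eqref{eq:scalar} to
$(1-\kappa)\widetilde S-\kappa X$ gives the exact trade-off
\begin{multline*}
D(R)=\kappa N+\min_{\beta,P'}\frac{N_0}{(P'+N_0)^2}
\Bigg[\frac{2^R\,|P'+N-\beta Q_2|\sqrt{Q_1}}
{\sqrt{P'+N_0+(1+\beta)^2Q_1}}\\
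-\kappa\sqrt{P'\left(P'+N_0-2^{2R}N_0\right)}\Bigg]_+^2,
\end{multline*}
where $\beta^2Q_1+P'\leq P$ and $P'+N_0\geq2^{2R}N_0$. For $Q_2=0$ this is
the result of~\cite{scck}.

\item {\em Correlated interference.} Huang and Narayanan~\cite{huang} send a
Gaussian source over a channel with known interference that is correlated
with it. They propose an uncoded layer together with Wyner-Ziv and
dirty-paper codes, and their outer bound leaves a gap. Here $S$ consists
of the source and the interference, so $\sigma_S=0$, and the least
distortion is $\min_K\sigma^22^{-2C_0(K)}$. This is the performance of the
construction leading to \eqref{eq:balance}, so that architecture is
optimal.

\item {\em Witsenhausen's problem.} With scalar $X$ and $S$, $R=0$, and the
noiseless channel output as the target, \eqref{eq:scalar} gives the optimal
long-block cost, which was found by Choudhuri and Mitra~\cite{cmwits}. A
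second input and output model an external Gaussian channel between the
two controllers. For that problem Grover and Sahai~\cite{groversahai}
obtained the cost to within a constant factor, and \eqref{eq:scalar} gives
it exactly.
\end{itemize}

\section{Conclusion}

Whether bits alone can carry resources from one channel use to another
depends on the channel. For linear Gaussian channels they can, because
dirty-paper coding loses nothing, and the hybrid code is optimal. In
general they cannot. Uncoded transmission across channel uses may be
strictly better, and no fixed block length captures all of the gain.

We have not characterized the region for general channels, and we do not
know whether it is computable. Corollary~\ref{cor:parallel} shows that a
characterization cannot be additive. Our example has large alphabets and a
distortion measure that accepts several estimates. It would be interesting
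to know whether the hybrid code also fails for a binary state under
Hamming distortion, or for Gaussian channels with fading.

\appendices

\section{Proof of Proposition~\ref{prop:gap}}\label{app:gap}

Let $U_i=(M,S^{i-1},Y^{i-1},Y_{i+1}^n)$. Then $U_i-(X_i,S_i)-Y_i$ is a
Markov chain, and $\widehat S_i$ is a function of $(U_i,Y_i)$. By Fano's
inequality and the independence of $M,S_1,\ldots,S_n$,
\begin{align*}
nR-o(n)\leq I(M;Y^n)&=I(M,S^n;Y^n)-I(S^n;M,Y^n)\\
&\leq\sum_{i=1}^n\big(I(X_i,S_i;Y_i)-I(S_i;U_i,Y_i)\big).
\end{align*}
Include a uniform time index in $U$, bound its alphabet by the support
lemma, and pass to a limit. This gives $R\leq I(X,S;Y)-I(S;U,Y)$. The claim
follows from $I(X,S;Y)=I(U,S;Y)+I(X;Y|U,S)$ and the chain-rule identity
\begin{equation}
I(U,S;Y)-I(S;U,Y)=I(U;Y)-I(U;S).\label{eq:chain}
\end{equation}

\section{Proof of Lemma~\ref{lem:coding}}\label{app:coding}

We use the soft-covering lemma~\cite{hanverdu,cuff}, which holds for general
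alphabets. It says the following. Draw $\lceil2^{nR'}\rceil$ codewords
i.i.d. from $p(u)$, with $R'>I(U;S)$, and pass a uniformly chosen one through
$p(s|u)$. Then the expected total variation between the output law and
$\prod_ip(s_i)$ tends to zero.

Choose $R'$ with $I(U;S)<R'<I(U;Y)-R$. Draw codewords $U^n(m,\ell)$ i.i.d.,
with $\lceil2^{nR'}\rceil$ values of $\ell$ for each message. In an {\em
ideal} system, $(m,\ell)$ is uniform and $(X^n,S^n)$ is generated from the
codeword through $p(x,s|u)$. In the actual system, $S^n$ is i.i.d., and the
encoder draws $(\ell,X^n)$ from its ideal conditional law given $(M,S^n)$.
The total variation between the two systems is that between their laws of
$(M,S^n)$. By soft covering, its expectation vanishes.

In the ideal system the codeword passes through the memoryless channel
$p(y|u)$. Since $R+R'<I(U;Y)$, the random coding theorem lets the receiver
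recover it with vanishing error probability. The receiver then applies
$\hat s$ letter by letter. Averaged over the codebook, the ideal
$(U_i,X_i,S_i,Y_i)$ are i.i.d., so the law of large numbers applies to each
$\phi$. Hence, for some $\delta_n\to0$, the probability of a decoding error
or of a deviation larger than $\delta_n$ vanishes on average, in the ideal
system and therefore in the actual one. Some codebook is at least as good
as the average.

\section{Proof of Lemma~\ref{lem:separate}}\label{app:separate}

We drop the superscript $k$. We may assume that $X=x(U,S)$ is
deterministic. Indeed, $X$ is a function of $(U,S,\Xi)$ for a finite-valued
$\Xi$ independent of $(U,S)$. Replacing $U$ by $(U,\Xi)$ keeps $I(U;S)$ and
the estimates, and does not lower $I(U;Y)$.

The gains $\Lambda$ are independent of $(U,S)$ and are part of $Y$, and $Y$
is a function of $(U,S,\Lambda)$. Hence
$H(S|U)=H(Y|U,\Lambda)+H(S|U,Y)$, and
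\begin{equation}
J(U)=H(Y|\Lambda)-H(S)+H(S|U,Y).\label{eq:net}
\end{equation}
It remains to bound the last term.

\paragraph{Sub-channel 1}
Here $H(Y|\Lambda)\leq2k\log q=H(S)$, so $J(U)\leq H(S|U,Y)$. We use the fact
that two different states give the same output for only a few gains, as in
the aligned image sets argument of Davoodi and Jafar~\cite{ais}.

Let $S'$ be a conditionally independent copy of $S$ given $(U,Y)$, and let
$X'=x(U,S')$. The triples $(U,S',Y)$ and $(U,S,Y)$ have the same law. So
$(X',S')$ produces the same output as $(X,S)$ under the gains $\Lambda$, and
$\widehat S_i$ is incorrect for $S_i'$ with probability $D_i$. Also,
\begin{equation}
H(S|U,Y)=H(S'|U,S,Y)=H(S'|U,S,\Lambda)=H(S'|U,S)-I(S';\Lambda|U,S).
\label{eq:copy}
\end{equation}
Write $S_i'-S_i=(b_i,a_i)$, and define
\[ C_i=\begin{cases}
0,&\text{if }(b_i,a_i)=(0,0),\\
1,&\text{if }b_i=\pm a_i\neq0,\\
2,&\text{otherwise.}\end{cases}\]
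Let $\pi_{ij}=\Pr(C_i=j)$. If $\widehat S_i$ is correct for both $S_i$ and
$S_i'$, then $b_i+ga_i=0$ with $g=\pm1$. Hence $\pi_{i2}\leq2D_i$. There are
$2(q-1)$ differences with $C_i=1$, so
\begin{equation}
H(S'|U,S)\leq\sum_iH(b_i,a_i)
\leq\sum_i\big(H(C_i)+\pi_{i1}\log(2(q-1))+2\pi_{i2}\log q\big).
\label{eq:diff}
\end{equation}
Since the two outputs agree, $\Lambda_i$ is a root of
\[ b_i+\lambda(X_{1,i}'-X_{1,i})+\lambda^2(X_{2,i}'-X_{2,i}).\]
This polynomial in $\lambda$ is determined by $(U,S,S')$. When $C_i=1$ it is
nonzero, so it has at most two roots. The gains are i.i.d. and independent
of $(U,S)$, and therefore
\begin{equation}
I(S';\Lambda|U,S)\geq\sum_i\big(\log(q-1)-H(\Lambda_i|U,S,S')\big)
\geq\sum_i\pi_{i1}\log\frac{q-1}2.\label{eq:roots}
\end{equation}
Substituting \eqref{eq:diff} and \eqref{eq:roots} in \eqref{eq:copy},
\[ H(S|U,Y)\leq\sum_i\big(H(C_i)+\pi_{i1}\log4+4D_i\log q\big).\]
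By Jensen's inequality, $H(C_i)+\pi_{i1}\log4\leq\log(1+4+1)$. This proves
\eqref{eq:sub1}.

\paragraph{Sub-channel 2}
Here $H(Y|\Lambda)\leq k\log q$ and $H(S)=3k\log q$, so \eqref{eq:net} gives
\begin{equation}
J(U)\leq H(S|U,Y)-2k\log q.\label{eq:net2}
\end{equation}
We compare two outputs that together reveal the interference, as
in~\cite{carbon}. Let $Y^-_i=(-\Lambda_i,B_i-\Lambda_iX_i)$ be the output
with every gain reversed. Let $\widehat S^-$ be the estimate that the same
decoder forms from $(U,Y^-)$. The triples $(U,S,Y^-)$ and $(U,S,Y)$ have the
same law. Now define
\[ C_i=\begin{cases}
0,&\text{if $\widehat S_i$ and $\widehat S_i^-$ are both correct and have
the same $g$},\\
1,&\text{if they are both correct and have different $g$},\\
2,&\text{otherwise},\end{cases}\]
and again $\pi_{ij}=\Pr(C_i=j)$. Then $\pi_{i2}\leq2D_i$, and
$\widehat S_i=\widehat S_i^-$ when $C_i=0$. With $C=(C_1,\ldots,C_k)$, put
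\[ W^+=(U,Y,C),\qquad W^-=(U,Y^-,C),\qquad
W^0=\big(U,\Lambda,C,(\widehat S_i)_{i:C_i=0}\big).\]
The variable $W^0$ is a function of $W^+$, and also of $W^-$. Moreover,
$W^+$ is a function of $(W^0,S)$. Hence
\[ H(S|W^0)-H(S|W^+)=H(W^+|W^0)\geq H(W^+|W^-)
=H(S|W^-)-H(S|W^+,W^-),\]
that is,
\begin{equation}
H(S|W^+)+H(S|W^-)\leq H(S|W^0)+H(S|W^+,W^-).\label{eq:submod}
\end{equation}

View $S_i$ as the polynomial $B_i+gA_{1,i}+g^2A_{2,i}$ in $g$. A correct
estimate is its value at a nonzero point. Given $W^0$, one value is known
whenever $C_i=0$, so
\[ H(S|W^0)\leq\sum_i(3-\pi_{i0})\log q.\]
Given $(W^+,W^-)$, the value $B_i$ at zero is known, because the two outputs
add up to $2B_i$ and $q$ is odd. So the polynomial is known at two distinct
points if $C_i=0$, at three if $C_i=1$, and at one or more if $C_i=2$. Thus
\[ H(S|W^+,W^-)\leq\sum_i(\pi_{i0}+2\pi_{i2})\log q.\]
The right side of \eqref{eq:submod} is therefore at most
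$\sum_i(3+4D_i)\log q$. Each term on its left is at least
$H(S|U,Y)-k\log3$, since $H(C)\leq k\log3$ and $H(S|U,Y^-)=H(S|U,Y)$. Hence
\[ H(S|U,Y)\leq\sum_i\big(\log3+(\tfrac32+2D_i)\log q\big),\]
and \eqref{eq:net2} gives \eqref{eq:sub2}.

\section{Proofs of Theorem~\ref{thm:counter} and
Corollary~\ref{cor:parallel}}\label{app:counter}

\paragraph{Part (a)}
Pair the $j$-th use of sub-channel~1 with the $j$-th use of sub-channel~2,
and apply \eqref{eq:exchange} to each pair. Only unpaired uses can incur
distortion. Their number is the absolute value of a sum of $n$ independent
fair signs, so its mean is at most $\sqrt n$. The average distortion is at
most $1/\sqrt n$.

\paragraph{Part (b)}
Since $T^k$ is a function of $S^k$ and also of $Y^k$,
\begin{equation}
J(U)=I(U;Y^k|T^k)-I(U;S^k|T^k).\label{eq:types}
\end{equation}
Given $T^k=\tau$, a hybrid code for the mixed channel is a hybrid code for
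the sequence $\tau$ of sub-channels. Take $k=1$, and let $D^{(t)}$ be the
distortion given $T=t$, so that $D^{(1)}+D^{(2)}\leq2D$. By
Lemma~\ref{lem:separate},
\[ 0\leq2R\leq\log18-\tfrac12\log q+\big(4D^{(1)}+2D^{(2)}\big)\log q
\leq\log18+\big(8D-\tfrac12\big)\log q.\]
This is the stated bound. It is positive because $q>18^2$.

\paragraph{Part (c)}
For $\tau\in\{1,2\}^k$, let $f(\tau)$ be the supremum of $J(U)$ over the
hybrid codes with zero distortion for the sequence $\tau$ of sub-channels.
It is finite, since the alphabets are finite and $U=S^k$ has zero
distortion. Put
\[ \rho_k=\frac1{k2^k}\sum_{\tau\in\{1,2\}^k}f(\tau).\]
By \eqref{eq:types}, $(R,0)\in\mathcal H_k$ implies $R\leq\rho_k$.
Conversely, we may include $T^k$ in $U$ and use a separate code for each
$\tau$. So $(R,0)$ is achievable for $0\leq R<\rho_k$, by
Lemma~\ref{lem:coding}.

Using two codes independently shows that
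$f(\tau\tau')\geq f(\tau)+f(\tau')$ for every concatenation $\tau\tau'$. This
is strict for $\tau=(1,\ldots,1)$ and $\tau'=(2,\ldots,2)$, both of length
$k$. Indeed, \eqref{eq:exchange} with a constant $U$ gives
$f(\tau\tau')\geq0$, while Lemma~\ref{lem:separate} gives
\[ f(\tau)+f(\tau')\leq k\big(\log18-\tfrac12\log q\big)<0.\]
Averaging over $\tau$ and $\tau'$ yields $\rho_{2k}>\rho_k$ for every $k$. If
$\rho_k<0$, the pair $(0,0)$ is achievable and lies outside $\mathcal H_k$.
Otherwise, the same is true of $(R,0)$ for any $\rho_k<R<\rho_{2k}$.

\paragraph{Corollary~\ref{cor:parallel}}
A block code of length $n$ for sub-channel~1 is an $n$-letter hybrid code
with $U=M$ and $J(U)=I(M;Y^n)$. Fano's inequality and \eqref{eq:sub1} give
$R\leq\log6$ as the distortion vanishes. For the enlarged sub-channel~2,
let $E^n$ be the symbols on the link, and take $U=(M,E^n)$. Since $M$ is
independent of $S^n$,
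\[ J(U)=I(M;Y^n)+I(E^n;Y^n|M)-I(E^n;S^n|M)\geq I(M;Y^n)-H(E^n|M,Y^n).\]
Hence $I(M;Y^n,E^n)\leq J(U)+H(E^n|Y^n)\leq J(U)+n\log q$, and
\eqref{eq:sub2} gives the second bound. For the parallel channel, apply
\eqref{eq:exchange} and send the message over the link.

\section{Proof of Theorem~\ref{thm:gauss}}\label{app:gauss}

For any matrix $F$ we have
\begin{equation}
(I-FG)K(I-FG)^T+FF^T\succeq L(K),\label{eq:lmmse}
\end{equation}
with equality for $F=KG^T(I+GKG^T)^{-1}$. In particular, $L$ is increasing
in $K$.

\paragraph{Converse}
We combine the information balance of~\cite{scck} with a bound on the whole
error covariance. Scalar bounds of this second kind appear
in~\cite{tbs,cmwits}. Let
\[ \Theta_n=\frac1n\sum_{i=1}^n\E\,\Cov(V_i|Y^n).\]
The conditional mean has the smallest error matrix, so
$\Theta_n\preceq\Sigma_n$. Comparing it with the estimates $FY_i$, where $F$
attains equality in \eqref{eq:lmmse} for $K_n$, gives
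$\Theta_n\preceq L(K_n)$. By Fano's inequality,
\begin{align*}
nR-o(n)&\leq I(M,S^n;Y^n)-I(S^n;M,Y^n)\\
&\leq I(V^n;Y^n)-h(S^n)+h(S^n|Y^n)\\
&\leq\frac n2\log\det(I+GK_nG^T)+\frac n2\log\det(\Theta_n)_{SS}.
\end{align*}
The last step uses the maximum entropy property of the Gaussian law and
the concavity of $\log\det$. The $\Theta_n$ are bounded, and any limit point
satisfies \eqref{eq:order} and \eqref{eq:rate}. The argument holds along
subsequences. It therefore applies to every sequence of codes with bounded
power, even if $K_n$ does not converge.

\paragraph{Choice of the auxiliary variable}
Replace $K$ by $K+\epsilon\,\mathrm{diag}(I_p,0)$, keeping $\Theta$. This
preserves \eqref{eq:order} and makes $K$ positive definite. It also makes
\eqref{eq:rate} strict, since $G_X\neq0$. The achievable set is closed, by a
diagonal argument. So we may assume that $K\succ0$, hence $L=L(K)\succ0$,
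and that \eqref{eq:rate} is strict. In particular $\Theta_{SS}\succ0$.

Let $V\sim\mathcal N(0,K)$. Write $\Theta=L^{1/2}(I-\Psi)L^{1/2}$ with
$0\preceq\Psi\preceq I$, and set
\[ U_1=\Psi^{1/2}L^{-1/2}V+(I-\Psi)^{1/2}Z',\]
where $Z'$ is standard Gaussian and independent of $(V,Z)$. The vector
$\eta=L^{-1/2}(V-\E[V|Y])$ is standard Gaussian and independent of $Y$.
Given $Y$, observing $U_1$ is the same as observing
$\Psi^{1/2}\eta+(I-\Psi)^{1/2}Z'$, which has identity covariance. Hence
$\Cov(\eta|U_1,Y)=I-\Psi$, and $\Cov(V|U_1,Y)=\Theta$.

Next let $\widetilde X=X-\E[X|U_1,S]$. Then
\[ Y=\Omega+G_X\widetilde X+Z,\]
where $\Omega$ is a linear function of $(U_1,S)$, and $(\widetilde X,Z)$ is
independent of $(U_1,S)$. Define $F_0$ by
$\E[\widetilde X|G_X\widetilde X+Z]=F_0(G_X\widetilde X+Z)$, and take Costa's
auxiliary variable
\[ U_2=\widetilde X+F_0\Omega.\]
The difference $U_2-F_0Y=\widetilde X-F_0(G_X\widetilde X+Z)$ is uncorrelated
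with $G_X\widetilde X+Z$ and with $(U_1,S)$. It is therefore independent of
$(U_1,S,Y)$. For $U=(U_1,U_2)$ this gives
\[ \Cov(S|U,Y)=\Cov(S|U_1,Y)=\Theta_{SS},\qquad \Cov(V|U,Y)\preceq\Theta.\]
The variable $U$ is a function of $(V,Z')$, so $U-V-Y$ is a Markov chain.
Also, $X$ is a function of $(U,S)$, so $I(U,S;Y)=I(V;Y)$. By
\eqref{eq:chain},
\[ I(U;Y)-I(U;S)=\frac12\log\det(I+GKG^T)+\frac12\log\det\Theta_{SS}>R.\]

\paragraph{Coding}
Apply Lemma~\ref{lem:coding} with the estimate $\widehat V=\E[V|U,Y]$ and
with the quadratic monomials in $(V,\widehat V)$ as the functions $\phi$. The
empirical second moments of $V_i$ and of $V_i-\widehat V_i$ converge in
probability to $K$ and to $\Cov(V|U,Y)\preceq\Sigma$. To obtain convergence
in mean, replace $X^n$ or $\widehat V^n$ by zero whenever its squared norm
exceeds $n(\tr K+1)$. This happens with vanishing probability. The
empirical moments are then bounded by a constant times $1+\|S^n\|^2/n$, which
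is uniformly integrable. Hence $(R,K,\Sigma)$ is achievable.

\section{Proof of Theorem~\ref{thm:scalar}}\label{app:scalar}

By Theorem~\ref{thm:gauss} and \eqref{eq:balance}, we must minimize
$c^T\Theta c$ subject to $0\preceq\Theta\preceq L$ and
$\det\Theta_{SS}\geq\gamma^2\det L_{SS}$. Since $L_{SS}\succ0$, this is
feasible exactly when $\gamma\leq1$. The case $\sigma=0$ is trivial, so let
$\sigma>0$.

Write $\Theta=L^{1/2}\Phi L^{1/2}$ with $0\preceq\Phi\preceq I$. Let
$\mathcal E$ be the span of the last $m$ columns of $L^{1/2}$, and let the
columns of $O$ be an orthonormal basis of $\mathcal E$. The determinant
constraint becomes $\det(O^T\Phi O)\geq\gamma^2$. The vector $L^{1/2}c$ has
length $\sigma$, and its distance from $\mathcal E$ is $\sigma_S$. So
\[ t:=L^{1/2}c/\sigma=s\cos\varphi+s_\perp\sin\varphi,\qquad
\sin\varphi=\sigma_S/\sigma,\quad 0\leq\varphi\leq\pi/2,\]
for unit vectors $s\in\mathcal E$ and $s_\perp\perp\mathcal E$. The objective
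is $\sigma^2\,t^T\Phi t$. Put $\omega=\arccos\gamma$.

The eigenvalues of $O^T\Phi O$ are at most one, so each is at least
$\gamma^2$. Thus $s^T\Phi s\geq\cos^2\omega$. The map
$x\mapsto(\Phi^{1/2}x,(I-\Phi)^{1/2}x)$ is an isometry. It sends a unit
vector $x$ to a vector at the angle $\arccos\sqrt{x^T\Phi x}$ from the
subspace of vectors $(y,0)$. This angle is at most $\omega$ for $s$. By the
triangle inequality for angles, it is at most $\varphi+\omega$ for $t$.
Hence
\[ t^T\Phi t\geq[\cos(\varphi+\omega)]_+^2.\]
For equality, let $\omega'=\min(\omega,\pi/2-\varphi)$,
$w=s\sin\omega'+s_\perp\cos\omega'$, and $\Phi=I-ww^T$. Then
$\det(O^T\Phi O)=\cos^2\omega'\geq\gamma^2$ and
$t^T\Phi t=\cos^2(\varphi+\omega')$. Expanding $\sigma\cos(\varphi+\omega)$
gives \eqref{eq:scalar}.

\begin{thebibliography}{99}

\bibitem{witsenhausen}
H.~S. Witsenhausen, ``A counterexample in stochastic optimum control,''
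{\em SIAM J. Control}, vol.~6, 1968.

\bibitem{gws}
P.~Grover, A.~B. Wagner, and A.~Sahai, ``Information embedding and the
triple role of control,'' {\em IEEE Trans. Inf. Theory}, vol.~61, 2015.

\bibitem{scck}
A.~Sutivong, M.~Chiang, T.~M. Cover, and Y.-H. Kim, ``Channel capacity and
state estimation for state-dependent Gaussian channels,'' {\em IEEE Trans.
Inf. Theory}, vol.~51, 2005.

\bibitem{costa}
M.~H.~M. Costa, ``Writing on dirty paper,'' {\em IEEE Trans. Inf. Theory},
vol.~29, 1983.

\bibitem{ksc}
Y.-H. Kim, A.~Sutivong, and T.~M. Cover, ``State amplification,'' {\em IEEE
Trans. Inf. Theory}, vol.~54, 2008.

\bibitem{steinberg}
Y.~Steinberg, ``Simultaneous transmission of data and state with common
knowledge,'' in {\em Proc. IEEE Int. Symp. Inf. Theory}, 2008.

\bibitem{merhavshamai}
N.~Merhav and S.~Shamai, ``On joint source-channel coding for the Wyner-Ziv
source and the Gel'fand-Pinsker channel,'' {\em IEEE Trans. Inf. Theory},
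vol.~49, 2003.

\bibitem{ckm}
C.~Choudhuri, Y.-H. Kim, and U.~Mitra, ``Causal state communication,'' {\em
IEEE Trans. Inf. Theory}, vol.~59, 2013.

\bibitem{scck02}
A.~Sutivong, T.~M. Cover, M.~Chiang, and Y.-H. Kim, ``Rate vs. distortion
trade-off for channels with state information,'' in {\em Proc. IEEE Int.
Symp. Inf. Theory}, 2002.

\bibitem{gp}
S.~I. Gel'fand and M.~S. Pinsker, ``Coding for channel with random
parameters,'' {\em Probl. Control Inf. Theory}, vol.~9, 1980.

\bibitem{mlk}
P.~Minero, S.~H. Lim, and Y.-H. Kim, ``A unified approach to hybrid
coding,'' {\em IEEE Trans. Inf. Theory}, vol.~61, 2015.

\bibitem{cuffschieler}
P.~Cuff and C.~Schieler, ``Hybrid codes needed for coordination over the
point-to-point channel,'' in {\em Proc. Allerton Conf.}, 2011.

\bibitem{letreust}
M.~Le~Treust, ``Joint empirical coordination of source and channel,'' {\em
IEEE Trans. Inf. Theory}, vol.~63, 2017.

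\bibitem{tbs}
C.~Tian, B.~Bandemer, and S.~Shamai, ``Gaussian state amplification with
noisy observations,'' {\em IEEE Trans. Inf. Theory}, vol.~61, 2015.

\bibitem{huang}
Y.-C. Huang and K.~R. Narayanan, ``Joint source-channel coding with
correlated interference,'' {\em IEEE Trans. Commun.}, vol.~60, 2012.

\bibitem{cm}
C.~Choudhuri and U.~Mitra, ``On non-causal side information at the
encoder,'' in {\em Proc. Allerton Conf.}, 2012.

\bibitem{ppr}
V.~M. Prabhakaran, R.~Puri, and K.~Ramchandran, ``Hybrid digital-analog
codes for source-channel broadcast of Gaussian sources over Gaussian
channels,'' {\em IEEE Trans. Inf. Theory}, vol.~57, 2011; arXiv:1101.5207.

\bibitem{wz}
A.~D. Wyner and J.~Ziv, ``The rate-distortion function for source coding
with side information at the decoder,'' {\em IEEE Trans. Inf. Theory},
vol.~22, 1976.

\bibitem{egk}
A.~El~Gamal and Y.-H. Kim, {\em Network Information Theory}. Cambridge
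University Press, 2011.

\bibitem{kornermarton}
J.~K\"orner and K.~Marton, ``How to encode the modulo-two sum of binary
sources,'' {\em IEEE Trans. Inf. Theory}, vol.~25, 1979.

\bibitem{carbon}
A.~Khisti, U.~Erez, A.~Lapidoth, and G.~W. Wornell, ``Carbon copying onto
dirty paper,'' {\em IEEE Trans. Inf. Theory}, vol.~53, 2007.

\bibitem{cmwits}
C.~Choudhuri and U.~Mitra, ``On Witsenhausen's counterexample: The
asymptotic vector case,'' in {\em Proc. IEEE Inf. Theory Workshop}, 2012.

\bibitem{groversahai}
P.~Grover and A.~Sahai, ``Implicit and explicit communication in
decentralized control,'' in {\em Proc. Allerton Conf.}, 2010.

\bibitem{hanverdu}
T.~S. Han and S.~Verd\'u, ``Approximation theory of output statistics,''
{\em IEEE Trans. Inf. Theory}, vol.~39, 1993.

\bibitem{cuff}
P.~Cuff, ``Distributed channel synthesis,'' {\em IEEE Trans. Inf. Theory},
vol.~59, 2013.

\bibitem{ais}
A.~G. Davoodi and S.~A. Jafar, ``Aligned image sets under channel
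uncertainty: Settling conjectures on the collapse of degrees of freedom
under finite precision CSIT,'' {\em IEEE Trans. Inf. Theory}, vol.~62, 2016.

\end{thebibliography}

\end{document}
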